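\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\ri}{\mathrm{ri}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\term}[1]{\textit{\textbf{#1}}}

\begin{document}
\title{\textbf{Repeated Games and Local Garbling}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize when one public monitoring structure supports more perfect public equilibrium payoffs than another in every repeated game. Kandori (1992) showed that Blackwell garbling is sufficient. We prove that the exact condition is a strictly weaker one, \emph{local garbling}, in which the garbling may depend on the action profile and on one weighted deviation for each player. The condition has equivalent descriptions through sublinear test functions and through the replication of continuation payoffs. We also find the exact condition for patient players. It depends on the dimension of the limit payoff set, and it implies that weighted garbling ranks limit payoffs without any full-dimensionality assumption. We apply the results to random audits, individual performance measures, and team production.
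\end{abstract}

\newpage

\section{Introduction}

Cooperation in a long-run relationship depends on what the parties observe about each other. \citet{Kandori1992} gave the basic comparative statics result: if the public signal of a repeated game is garbled in the sense of \citet{Blackwell1953}, then the set of equilibrium payoffs shrinks. Blackwell's own theorem is an equivalence, since an experiment that is better in every decision problem can be garbled into the other one. Kandori's theorem goes in one direction only. So does its recent extension to patient players by \citet{KimObara2025}. This leaves open which order on monitoring structures repeated games actually induce.

We answer this question. Let $E_\delta(G,\pi)$ be the set of perfect public equilibrium payoffs when the stage game is $G$, the discount factor is $\delta$, and the monitoring structure is $\pi$. We determine all pairs $(\pi,\pi')$ for which
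\[
E_\delta(G,\pi')\subseteq E_\delta(G,\pi)\quad\text{for all $G$ and all $\delta$}\,,
\]
and all pairs for which the inclusion holds in the limit as $\delta\to1$. The players and their monitored actions are fixed. The game $G$ specifies the payoffs, and it may give the players further choices that have no effect on the signal.

\paragraph{Main Results.} Fix a mixed action profile $\alpha$, and give each player $i$ a vector $\tau_i$ of real weights on her own actions. Weighting her actions by $\tau_i$, while the others follow $\alpha$, produces a signed measure on signals. We call the list of these $n$ signed measures a \term{deviation table}. We say that $\pi'$ is a \term{local garbling} of $\pi$ if every deviation table of $\pi'$ is a garbling of the corresponding table of $\pi$. Different tables may use different garblings.

Theorem \ref{thm:main} shows that four comparisons coincide:
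\begin{itemize}
\item[(a)] $\pi$ supports more equilibrium payoffs than $\pi'$ in every repeated game.
\item[(b)] Every sublinear function has a larger sum over each deviation table of $\pi$.
\item[(c)] $\pi'$ is a local garbling of $\pi$.
\item[(d)] At each action profile, any continuation payoffs under $\pi'$ can be replicated under $\pi$ without leaving their convex hull.
\end{itemize}

The main difficulty is necessity. In Blackwell's theorem, a separating hyperplane can be read directly as a decision problem. Here it gives only an action profile and a set of rewards. A repeated game does not let us prescribe either. The rewards are themselves equilibrium payoffs, and players who cannot enforce one profile may reach the same payoff through another. We construct \term{test games} in which, after every history and under every monitoring structure, play either yields one of a few static equilibrium payoffs or follows one prescribed mixed profile. In these games any violation of (b) becomes a missing equilibrium payoff.

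The test games use unmonitored choices. For pure-strategy equilibria, the case Kandori considered, we also give an exact characterization that uses none, provided each player has more actions than $\pi'$ has signals (Proposition \ref{prop:pure}).

\paragraph{Patient Players.} As $\delta\to1$, the size of the continuation payoffs needed for incentives stops mattering, and only their directions are constrained. Which directions are available depends on the dimension of the equilibrium payoff set. For every $k\in\{1,\dots,n\}$, Theorem \ref{thm:patient} characterizes when limit payoff sets are nested in all games whose limit set under $\pi'$ has dimension at least $k$.

For $k=1$ the comparison covers all games, and the condition is local garbling with nonnegative matrices in place of stochastic ones (Corollary \ref{cor:all}). For $k=n$ the condition concerns only tables in which the players' deviations are statistically indistinguishable (Corollary \ref{cor:full}).

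\paragraph{Applications.} Local garbling ranks structures that the earlier criteria do not. Auditing one randomly chosen player dominates every sufficiently noisy signal about the whole group, even one that is not a linear function of the audit (Proposition \ref{prop:audit}). When each player generates an independent signal, the order reduces to a total variation inequality for each player (Proposition \ref{prop:product}). In team production with a principal, on the other hand, Kandori's condition turns out to be necessary (Proposition \ref{prop:team}).

\paragraph{Related Literature.} The closest papers are \citet{Kandori1992} and \citet{KimObara2025}. Kandori works with pure strategies and a continuum of signals. The version with finite signals and mixed strategies is in \citet[Chapter 7]{MailathSamuelson2006}. \citet{Kim2019} extends the result to stochastic games. \citet{KimObara2025} introduce weighted garbling and show that it ranks limit payoff sets of stochastic games under a full-dimensionality assumption; see \citet{KimObara2026} for its decision-theoretic foundations. These results on games give sufficient conditions. For repeated games, we weaken the conditions, remove the dimension assumption, and prove converses.

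A second literature ranks signals in moral hazard. That the Blackwell order is too strong there is known from \citet{Kim1995}, who builds on \citet{Holmstrom1979}. With a single agent, \citet{Jewitt2007}, \citet{Chen2026} and \citet{Xia2025} obtain orders related to the zonotope order of \citet{BertschingerRauh2014}. The recent preprint \citet{Pie2026} treats several agents who are paid from a bounded pool, and compares when stationary relational contracts sustain a target. We compare entire equilibrium payoff sets, without transfers, with mixed actions, and with a set of rewards that is determined in equilibrium.

Several tools come from earlier work. The recursive method is due to \citet{APS1990}. The equivalence of (b) and (c) is Blackwell's separation argument, in the form for signed matrices given by \citet{Dahl1999}. It pairs a cone of test functions closed under pointwise maximum with a family of kernels, as in \citet{Strassen1965}. \citet{YangYang2026} characterize such pairs of descriptions for general integral orders and link them to pointwise optimization, a technique we use signal by signal. Duality for incentive constraints appears in \citet{KandoriMatsushima1998}, \citet{RahmanObara2010} and \citet{HTV2014}. The sufficiency half of Theorem \ref{thm:patient} adapts the local self-generation argument of \citet{FL1994} and \citet{FLM1994}, carried out in an affine subspace as in \citet{FLT2007}. The test games borrow from \citet{LSV2011} the device of letting a player's payoff level be set by her opponents.

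Section \ref{sec:model} sets up the model. Section \ref{sec:main} gives the characterization for all discount factors, and Section \ref{sec:patient} the one for patient players. Applications are in Section \ref{sec:apps}, and Section \ref{sec:conclusion} closes the paper.

\section{Primitives}\label{sec:model}

\paragraph{Notation.} For a nonempty $W\subseteq\R^n$, let $\co(W)$ be its convex hull and $h_W(z):=\sup_{w\in W}z\cdot w$ its support function. The relative interior of a convex set $W$ is $\ri(W)$. A function $h:\R^n\to\R$ is \term{sublinear} if it is convex and positively homogeneous, or equivalently if it is the support function of a compact convex set.

For finite sets $Y$ and $Y'$, a \term{weighted kernel} is a nonnegative matrix $K(y'\mid y)$. It is a \term{kernel} if $\sum_{y'}K(y'\mid y)=1$ for all $y$. It acts on real or vector-valued functions by $(Kz)(y'):=\sum_yK(y'\mid y)z(y)$.

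\paragraph{Monitoring Structures.} There are $n\ge2$ players. Player $i$ has a finite set $A_i$ of monitored actions, and $A:=\prod_iA_i$. A \term{monitoring structure} is a map $\pi:A\to\Delta(Y)$, where $Y$ is a finite set of public signals. We do not assume full support. Throughout, we compare $\pi$ with a second structure $\pi':A\to\Delta(Y')$. We call $\pi'$ a \term{garbling} of $\pi$ if there is one kernel $K$ with $\pi'(\cdot\mid a)=K\pi(\cdot\mid a)$ for all $a$. It is a \term{weighted garbling} if there is such a weighted kernel.

\paragraph{Deviation Tables.} Let $\alpha\in\prod_i\Delta(A_i)$ and $\tau\in\prod_i\R^{A_i}$. The deviation table of $\pi$ at $(\alpha,\tau)$ is the function $z:Y\to\R^n$ given by
\[
z_i(y):=\sum_{a_i\in A_i}\tau_i(a_i)\,\pi(y\mid a_i,\alpha_{-i})\,.\tag{\textbf{Deviation Table}}
\]
We write $z'$ for the table of $\pi'$ at the same $(\alpha,\tau)$. We say that $\tau$ is \term{admissible} at $\alpha$ if $\tau_i(a_i)\le0$ whenever $\alpha_i(a_i)=0$.

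The admissible weights are those of the form $\tau_i=\lambda_i\alpha_i+\mu_i(\alpha_i-\sigma_i)$, with $\lambda_i\in\R$, $\mu_i\ge0$ and $\sigma_i\in\Delta(A_i)$. One can read $\lambda_i$ as a welfare weight, and $\mu_i$ as the multiplier on the constraint that deters the deviation $\sigma_i$. Then $z_i(y)$ is the shadow value of rewarding player $i$ after signal $y$.

\paragraph{Rewards.} A function $w:Y\to\R^n$ gives each action an expected reward
\[
(R_\alpha w)_i(a_i):=\sum_{y\in Y}\pi(y\mid a_i,\alpha_{-i})\,w_i(y)\,,
\]
and $R'_\alpha$ is defined in the same way from $\pi'$. With the usual inner product on $\prod_i\R^{A_i}$,
\[
\tau\cdot R_\alpha w=\sum_{y\in Y}z(y)\cdot w(y)\,.\tag{\textbf{Pairing}}\label{eq:pairing}
\]
For $u,u'\in\prod_i\R^{A_i}$, write $u\le_\alpha u'$ if $u_i(a_i)\le u'_i(a_i)$ for all $i$ and $a_i$, with equality when $\alpha_i(a_i)>0$. A vector $v\in\R^n$ is identified with the element of $\prod_i\R^{A_i}$ whose $i$th component is constant and equal to $v_i$. Thus $\tau\cdot v=\bar\tau\cdot v$, where $\bar\tau_i:=\sum_{a_i}\tau_i(a_i)$. Note that $\bar\tau=\sum_yz(y)$.

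\paragraph{Repeated Games.} A \term{game} $G$ consists of finite nonempty sets $S_i$ of unmonitored choices and a payoff function $g:\prod_iB_i\to\R^n$, where $B_i:=A_i\times S_i$. The signal depends only on the monitored actions. As in \citet{Kandori1992}, the expected payoffs $g$ are held fixed when the monitoring structure changes. The game is repeated with discount factor $\delta\in(0,1)$ and public randomization. Let $E_\delta(G,\pi)$ be the set of normalized payoffs of perfect public equilibria, with mixing allowed.

Let $\beta\in\prod_i\Delta(B_i)$ have marginals $\alpha$ on the monitored actions, and let $w:Y\to\R^n$. The pair $(\beta,w)$ \term{decomposes} $v\in\R^n$ if, for all $i$ and all $b_i=(a_i,s_i)$,
\[
(1-\delta)g_i(b_i,\beta_{-i})+\delta(R_\alpha w)_i(a_i)\le v_i\,,\tag{\textbf{Decomposition}}
\]
with equality when $\beta_i(b_i)>0$. We use two standard facts (\citealt{APS1990}; \citealt{FLM1994}; \citealt[Chapter 7]{MailathSamuelson2006}).
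\begin{itemize}
\item[(F1)] $E_\delta(G,\pi)$ is compact and convex, and contains the Nash payoffs of $G$. Each of its extreme points is decomposed by some $(\beta,w)$ with $w(Y)\subseteq E_\delta(G,\pi)$.
\item[(F2)] If $U$ is compact and convex, and each extreme point of $U$ is decomposed by some $(\beta,w)$ with $w(Y)\subseteq U$, then $U\subseteq E_\delta(G,\pi)$.
\end{itemize}
Both facts also hold for the set $E^{\mathrm p}_\delta(G,\pi)$ of pure-strategy equilibrium payoffs, with $\beta$ and the Nash equilibria required to be pure.

\section{Main Results}\label{sec:main}

\begin{theorem}[Comparison of Monitoring Structures]\label{thm:main}
For any $\pi$ and $\pi'$, these statements are equivalent:
\begin{itemize}
\item[(a)] $E_\delta(G,\pi')\subseteq E_\delta(G,\pi)$ for every game $G$ and every $\delta\in(0,1)$.
\item[(b)] $\sum_{y}h(z(y))\ge\sum_{y'}h(z'(y'))$ for every $(\alpha,\tau)$ and every sublinear $h:\R^n\to\R$.
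\item[(c)] For every $(\alpha,\tau)$ there is a kernel $K$ with $z'=Kz$.
\item[(d)] For every $\alpha$ and every $w':Y'\to\R^n$ there is $w:Y\to\co(w'(Y'))$ with $R_\alpha w=R'_\alpha w'$.
\end{itemize}
\end{theorem}

Statement (c) is the definition of local garbling. When it holds, we write $\pi\succeq\pi'$. The appendix proves the cycle
\[
(a)\implies(b)\implies(c)\implies(d)\implies(a)\,,
\]
and we outline the argument here.

For $(a)\implies(b)$, suppose that (b) fails. We then find a profile $\alpha$ and rewards $w'$ under $\pi'$ that cannot be replicated under $\pi$ within $W:=\co(w'(Y'))$, or within a slightly larger set. We build a game around them. Each player names an unmonitored index in $\{0,\dots,r\}$, and is penalized if an opponent names a higher one. Since continuation play cannot respond to these choices, all players name the same index after every history. The positive indices pay the values of $w'$, and so generate $W$. If her opponents name $0$, a player can take a bet on her neighbor's action at the odds given by $\alpha$. Hence the index $0$ is played only together with $\alpha$.

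We set the payoffs at index $0$ so that $w'$ makes every player indifferent among her actions, and supports a payoff $v^*$ just outside $W$. Then $v^*$ is an equilibrium payoff under $\pi'$. When $\delta$ is small, all equilibrium payoffs lie close to $W$. Reaching $v^*$ under $\pi$ would then require rewards that do as well as $w'$ and stay close to $W$, which is impossible.

The implications $(b)\implies(c)$ and $(c)\implies(d)$ follow by separation. In each case we maximize a linear functional one signal at a time, first over kernels and then over rewards. For $(d)\implies(a)$, replicating the continuation payoffs shows that $E_\delta(G,\pi')$ is self-generating under $\pi$. This last step is Kandori's.

\begin{rmk}
A garbling is a local garbling in which $K$ does not depend on $(\alpha,\tau)$. Dependence on $\alpha$ is harmless because the prescribed profile is commonly known. Dependence on $\tau$ is harmless because a player responds only to the expectation of her own continuation payoff. Section \ref{sec:apps} illustrates both.
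\end{rmk}

\begin{rmk}
The proof of $(a)\implies(b)$ works for every sufficiently small $\delta$. So if the inclusion holds in all games along a sequence of discount factors tending to zero, it holds at every discount factor.
\end{rmk}

\subsection{Games without Unmonitored Choices}

A converse requires a sufficiently rich class of games. If only one player has more than one action, she maximizes her stage payoff in every period, and the equilibrium set does not depend on $\pi$. Unmonitored choices provide the richness in Theorem \ref{thm:main}. For pure strategies, spare monitored actions can provide it instead.

\begin{prop}[Pure Strategies and Fixed Action Sets]\label{prop:pure}
Suppose that $|A_i|>|Y'|$ for all $i$. Then these statements are equivalent:
\begin{itemize}
\item[(a)] $E^{\mathrm p}_\delta(G,\pi')\subseteq E^{\mathrm p}_\delta(G,\pi)$ for every $\delta$ and every game $G$ with payoffs $g:A\to\R^n$ and no unmonitored choices.
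\item[(b)] For every pure $\alpha$ and every admissible $\tau$ there is a kernel $K$ with $z'=Kz$.
\end{itemize}
The implication $(b)\implies(a)$ holds for action sets of any size.
\end{prop}

\section{Comparisons for Patient Players}\label{sec:patient}

Write continuation payoffs as $w=v+tx$, where $t:=(1-\delta)/\delta$. Then $(\beta,w)$ decomposes $v$ if and only if, for all $i$ and all $b_i=(a_i,s_i)$,
\[
g_i(b_i,\beta_{-i})+(R_\alpha x)_i(a_i)\le v_i\,,\tag{\textbf{Enforcement}}
\]
with equality when $\beta_i(b_i)>0$. In this case we say that $(\beta,x)$ \term{enforces} $v$. The condition does not involve $\delta$, and raising $\delta$ moves $w$ toward $v$. By (F1) and (F2), the set $E_\delta(G,\pi)$ therefore increases with $\delta$. Define
\[
L(G,\pi):=\overline{\bigcup_{\delta<1}E_\delta(G,\pi)}\,.\tag{\textbf{Limit Set}}
\]

A \term{half-flat} is a cone $C=N+\R_+\lambda$, where $N$ is a linear subspace of $\R^n$ and $\lambda\ne0$ is orthogonal to $N$. Its dimension is $\dim N+1$. The half-flats of dimension $1$ are the rays from the origin, and those of dimension $n$ are the closed half-spaces with the origin on their boundary.

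\begin{theorem}[Comparison of Limit Sets]\label{thm:patient}
For each $k\in\{1,\dots,n\}$, these statements are equivalent:
\begin{itemize}
\item[(a)] $L(G,\pi')\subseteq L(G,\pi)$ for every game $G$ with $\dim L(G,\pi')\ge k$.
\item[(b)] For every $\alpha$, every admissible $\tau$, and every half-flat $C$ of dimension at most $n-k+1$,
\[
z(Y)\subseteq C\implies z'(Y')\subseteq C\,.
\]
\end{itemize}
\end{theorem}

Half-flats enter as follows. Let $V$ be the linear subspace parallel to the equilibrium set. At a boundary point with outer normal $\lambda\in V$, the increments $x$ must lie in $\{x\in V:\lambda\cdot x\le0\}$. The polar of this cone is the half-flat $V^\perp+\R_+\lambda$. A deviation table contained in that half-flat is a certificate that certain incentives cannot be provided. Statement (b) says that every such certificate for $\pi$ is also one for $\pi'$.

\subsection{Which Order Applies to All Games?}

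\begin{cor}[Local Weighted Garbling]\label{cor:all}
We have $L(G,\pi')\subseteq L(G,\pi)$ for every game $G$ if and only if, for every $\alpha$ and every admissible $\tau$, there is a weighted kernel $K$ with $z'=Kz$.
\end{cor}

To see this, take $k=1$. A limit set of dimension zero is a Nash payoff of $G$, so (a) is then the inclusion for all games. By Farkas' lemma, the convex cone generated by $z(Y)$ is the intersection of the half-flats of dimension $n$ that contain it. Hence (b) says that every $z'(y')$ is a nonnegative combination of the vectors $z(y)$.

In particular, if $\pi'$ is a weighted garbling of $\pi$, then the limit sets are nested in every repeated game. This is the repeated-game case of the theorem of \citet{KimObara2025}, without their dimension assumption.

\subsection{Which Order Applies under Full Dimension?}

Taking $k=n$ gives the following.

\begin{cor}[Indistinguishable Deviations]\label{cor:full}
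We have $L(G,\pi')\subseteq L(G,\pi)$ for every game in which $L(G,\pi')$ has nonempty interior if and only if, for every $\alpha$, every admissible $\tau$, and every $\lambda\neq0$,
\[
z(y)=q(y)\lambda\ \text{ for some }q\in\R_+^Y\quad\implies\quad z'(y')=q'(y')\lambda\ \text{ for some }q'\in\R_+^{Y'}\,.
\]
\end{cor}

The premise says that the weighted deviations of all players produce multiples of one nonnegative measure, so that the signal cannot tell them apart.

The order of Theorem \ref{thm:main} is strictly stronger than that of Corollary \ref{cor:all}. For example, take a nonconstant $\pi'$, and let $\pi$ show the signal of $\pi'$ with probability $1/2$ and a blank otherwise. Then $\pi'$ is a weighted garbling of $\pi$. But when $\bar\tau_i=0$, the sum of $|z_i|$ is half the sum of $|z'_i|$, so $\pi\not\succeq\pi'$. The first application below separates Corollary \ref{cor:all} from Corollary \ref{cor:full}.

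\section{Economic Applications}\label{sec:apps}

\paragraph{Random Audits.} The \term{random audit} draws a player $i$ uniformly and announces $(i,a_i)$. Each realization concerns only one player. Even so, the audit dominates every group signal on which no single player has too much influence.

\begin{prop}[Audits versus Group Signals]\label{prop:audit}
Let $\pi$ be the random audit. If $\pi'(y'\mid a'_i,a_{-i})\ge(1-1/n)\,\pi'(y'\mid a)$ for all $y'$, $a$, $i$ and $a'_i$, then $\pi\succeq\pi'$.
\end{prop}

For an example, let $n=2$ and $A_1=A_2=Y'=\{-1,1\}$. Let
\[
\pi'(y'\mid a)=\tfrac12(1+\rho\,y'a_1a_2)\,,\qquad\rho\in(0,1]\,,
\]
so that $\pi'$ is a noisy report of whether the actions match. The audit does not distinguish the uniform distribution on matching profiles from the uniform distribution on mismatching ones, while $\pi'$ does. So no linear map takes $\pi$ to $\pi'$, and neither garbling nor weighted garbling applies. Yet Proposition \ref{prop:audit} gives $\pi\succeq\pi'$ whenever $\rho\le1/3$.

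This threshold is exact. Let $\alpha$ be the pure profile $(1,1)$, and let $\tau_i(1)=1/2$ and $\tau_i(-1)=-1$ for both players. These weights are admissible, and
\[
z_1+z_2=-\pi(\cdot\mid-1,-1)\le0\,,\qquad z'_1(1)+z'_2(1)=\tfrac12(3\rho-1)\,.
\]
If $\rho>1/3$, no weighted kernel takes $z$ to $z'$. By Corollary \ref{cor:all}, even the limit sets then fail to be nested in some game.

The condition of Corollary \ref{cor:full}, however, holds for every $\rho$. Suppose that $z(y)=q(y)\lambda$ with $q\ge0$. If $\lambda_1\lambda_2\ne0$, comparing $z_1$ and $z_2$ at each signal gives $\tau_i=s\lambda_i\alpha_i$ with $s:=\sum_yq(y)$, so $z'(y')=s\,\pi'(y'\mid\alpha)\lambda$. If $\lambda_2=0$, then $\tau_2=0$ and $\tau_1/\lambda_1\ge0$, so again $z'(Y')\subseteq\R_+\lambda$. The case $\lambda_1=0$ is symmetric.

\paragraph{Individual Performance Measures.} Suppose that each player generates her own independent signal, so that $\pi(y\mid a)=\prod_i\pi_i(y_i\mid a_i)$, and likewise for $\pi'$. Write $\pi_i(\tau_i):=\sum_{a_i}\tau_i(a_i)\pi_i(\cdot\mid a_i)$.

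\begin{prop}[Independent Signals]\label{prop:product}
With independent signals, $\pi\succeq\pi'$ if and only if $\|\pi_i(\tau_i)\|_1\ge\|\pi'_i(\tau_i)\|_1$ for all $i$ and all $\tau_i\in\R^{A_i}$.
\end{prop}

The inequality is the zonotope, or linear-Blackwell, order of \citet{BertschingerRauh2014} and \citet{Chen2026}. With independent signals, this single-agent order is therefore exactly the order for repeated games.

For an example, give each player three actions. Let $\pi_i$ reveal the action with probability $1/2$ and show a blank otherwise. Let $\pi'_i$ name, uniformly at random, an action that was not taken. For $\tau_i=(t_1,t_2,t_3)$, the condition reads
\[
|t_1|+|t_2|+|t_3|+|t_1+t_2+t_3|\ge|t_1+t_2|+|t_1+t_3|+|t_2+t_3|\,,
\]
which is Hlawka's inequality. Hence $\pi\succeq\pi'$. But $\pi'$ is not a garbling of $\pi$. Every garbling of $\pi$ has a signal that is possible under all profiles, and $\pi'$ has none.

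\paragraph{Teams with a Principal.} Call player $n$ a \term{principal} if $|A_n|=1$. Her component of every deviation table is a multiple of $\pi(\cdot\mid\alpha)$. This lets us state the order with ordinary experiments.

\begin{prop}[Teams]\label{prop:team}
Suppose that player $n$ is a principal.
\begin{itemize}
\item[(i)] We have $\pi\succeq\pi'$ if and only if, for all $\alpha,\sigma\in\prod_i\Delta(A_i)$, the $n$-state experiment $\big(\pi(\cdot\mid\sigma_i,\alpha_{-i})\big)_{i=1}^n$ Blackwell dominates $\big(\pi'(\cdot\mid\sigma_i,\alpha_{-i})\big)_{i=1}^n$.
\item[(ii)] Suppose also that $A_i=\{0,1\}$ for $i<n$, and that $\pi$ and $\pi'$ depend only on total effort $\sum_{i<n}a_i$. Then $\pi\succeq\pi'$ if and only if $\pi'$ is a garbling of $\pi$.
\end{itemize}
\end{prop}

Part (ii) is a literal converse to Kandori's theorem. When the workers mix with different probabilities, a single deviation table already spans the effects of all levels of total effort.

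\section{Conclusion}\label{sec:conclusion}

One monitoring structure supports more equilibrium payoffs than another in every repeated game exactly when the second is a local garbling of the first. For patient players, the exact order compares the cones generated by deviation tables, and it depends on the dimension of the limit set. These results concern finite signals and public strategies. We do not characterize the order induced by a single fixed discount factor, or the order for mixed strategies when unmonitored choices are ruled out.

\appendix
\section{Omitted Proofs}

\subsection{Technical Lemmas}

\subsubsection{Duality}

\begin{lemma}\label{lem:dual}
Fix $\alpha$, $u\in\prod_i\R^{A_i}$, and a nonempty $W\subseteq\R^n$. If some $w:Y\to W$ satisfies $R_\alpha w\le_\alpha u$, then
\[
\tau\cdot u\le\sum_{y}h_W(z(y))\quad\text{for every admissible }\tau\,.
\]
The converse holds when $W$ is a polyhedron.
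\end{lemma}

\begin{proof}
If $R_\alpha w\le_\alpha u$, then $u-R_\alpha w$ vanishes on the support of $\alpha$ and is nonnegative elsewhere. For admissible $\tau$ this gives $\tau\cdot u\le\tau\cdot R_\alpha w$, and \eqref{eq:pairing} gives the inequality.

Conversely, let $D$ be the set of vectors $R_\alpha w+e$, where $w:Y\to W$ and $e\ge0$ vanishes on the support of $\alpha$. It is a linear image of a polyhedron, hence closed and convex. If $u\notin D$, there is $\tau$ with $\tau\cdot u>\sup_{u'\in D}\tau\cdot u'$. As the supremum is finite, $\tau$ is admissible. Maximizing over each $w(y)$ separately in \eqref{eq:pairing} shows that the supremum equals $\sum_yh_W(z(y))$. So the stated inequality fails at this $\tau$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $z:Y\to\R^n$ and $z':Y'\to\R^n$. There is a kernel $K$ with $z'=Kz$ if and only if every $w':Y'\to\R^n$ satisfies
\[
\sum_{y'}z'(y')\cdot w'(y')\le\sum_yh_{\co(w'(Y'))}(z(y))\,.
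\]
\end{lemma}

\begin{proof}
The set $\{Kz:K\text{ is a kernel}\}$ is compact and convex. Its support function at $w'$ is
\[
\max_K\sum_y\sum_{y'}K(y'\mid y)\,z(y)\cdot w'(y')=\sum_y\max_{y'}z(y)\cdot w'(y')\,,
\]
which is the right-hand side.
\end{proof}

\subsubsection{Test Games}

Fix a profile $\alpha$, vectors $p^0,p^1,\dots,p^r\in\R^n$ with $r\ge1$, and $d\in\prod_i\R^{A_i}$ with $\alpha_i\cdot d_i=0$ for all $i$. For $v\in\R^n$ and $w:Y\to\R^n$, consider the condition
\[
(1-\delta)(p^0+d)+\delta R_\alpha w\le_\alpha v\,.\tag{\textbf{Test}}\label{eq:test}
\]
We call $G$ a test game for these data at $\delta$ if the following properties hold, both for $\pi$ and with $\pi'$ in place of $\pi$.
\begin{itemize}
\item[(T1)] Each of $p^1,\dots,p^r$ is the payoff of a pure Nash equilibrium of $G$.
\item[(T2)] If $(\beta,w)$ decomposes $v$ and $w(Y)\subseteq E_\delta(G,\pi)$, then either $g(\beta)\in\{p^1,\dots,p^r\}$, or $g(\beta)=p^0$ and \eqref{eq:test} holds.
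\item[(T3)] If \eqref{eq:test} holds, then $(\beta,w)$ decomposes $v$ for some $\beta$.
\end{itemize}

\begin{lemma}\label{lem:testgame}
For any such data, there is a game that is a test game at every $\delta$.
\end{lemma}

\begin{proof}
Read player indices modulo $n$. Let $S_i:=\{0,\dots,r\}\times A_{i+1}$, and write $b_i=(a_i,\ell_i,c_i)$. Put $\bar\ell_i:=\max_{j\ne i}\ell_j$, and define
\[
g_i(b):=p_i^{\bar\ell_i}-\ind\{\ell_i<\bar\ell_i\}+\ind\{\bar\ell_i=0\}\Big[d_i(a_i)+\ind\{\ell_i>0\}\big(\ind\{a_{i+1}=c_i\}-\alpha_{i+1}(c_i)\big)\Big]\,.
\]
Any pure profile in which all players name the same $\ell\ge1$ is a Nash equilibrium with payoff $p^\ell$. This is (T1).

Let $(\beta,w)$ decompose $v$. The choice $(\ell_i,c_i)$ does not affect the signal. So if $\beta_i(a_i,\ell_i,c_i)>0$, then $(\ell_i,c_i)$ maximizes player $i$'s stage payoff given $a_i$. The part of that payoff that depends on $(\ell_i,c_i)$ is
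\begin{equation}\label{eq:static}
-\Pr\nolimits_\beta(\bar\ell_i>\ell_i)+\ind\{\ell_i>0\}\,\gamma_i(c_i)\,,
\end{equation}
where
\[
\gamma_i(c):=\mathbb E_\beta\Big[\ind\{\bar\ell_i=0\}\big(\ind\{a_{i+1}=c\}-\alpha_{i+1}(c)\big)\Big]\,.
\]
Since $\sum_c\gamma_i(c)=0$, we have $\bar\gamma_i:=\max_c\gamma_i(c)\ge0$. The second term of \eqref{eq:static} is at most $\bar\gamma_i$. Naming $\ell_i=r$ with a best $c_i$ makes \eqref{eq:static} equal to $\bar\gamma_i$. Therefore $\Pr_\beta(\bar\ell_i>\ell_i)=0$ for every index $\ell_i$ that player $i$ uses.

Thus, for any $i\ne j$, every index used by $i$ is at least every index used by $j$. It follows that all players name one index $\ell$ with probability one. If $\ell\ge1$, then $g(\beta)=p^\ell$.

If $\ell=0$, then \eqref{eq:static} equals zero on the support of $\beta_i$. Hence $\bar\gamma_i=0$, and so $\gamma_i\equiv0$. This says that the monitored action of player $i+1$ has distribution $\alpha_{i+1}$, for every $i$.

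Finally, take any profile $\beta$ in which all players name $0$ and the monitored marginals are $\alpha$. Every action $b_i$ then earns $p^0_i+d_i(a_i)$ against $\beta_{-i}$. Hence $g(\beta)=p^0$, and $(\beta,w)$ decomposes $v$ if and only if \eqref{eq:test} holds. This completes (T2) and proves (T3). Nothing in the argument depends on the monitoring structure.
\end{proof}

\begin{lemma}\label{lem:bound}
Let $G$ be a test game at $\delta$. Put $W:=\co\{p^1,\dots,p^r\}$ and $E:=E_\delta(G,\pi)$.
\begin{itemize}
\item[(i)] $E\subseteq\co(W\cup\{p^0\})$.
\item[(ii)] If $h_E(\lambda)>h_W(\lambda)$, then \eqref{eq:test} holds for some $w:Y\to E$ and some $v\in E$ with $\lambda\cdot v=h_E(\lambda)$.
\item[(iii)] If \eqref{eq:test} holds for $v$ and some $w:Y\to\co(W\cup\{v\})$, then $\co(W\cup\{v\})\subseteq E$.
\end{itemize}
The same statements hold for $\pi'$.
\end{lemma}

\begin{proof}
Given $\lambda\in\R^n$, take an extreme point $v$ of $E$ that maximizes $\lambda\cdot v$. Decompose it by $(\beta,w)$ as in (F1). Then $v$ is the sum of $(1-\delta)g(\beta)$ and $\delta$ times a point of $E$, so $h_E(\lambda)\le\lambda\cdot g(\beta)$. Parts (i) and (ii) now follow from (T2).

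For (iii), each $p^\ell$ with $\ell\ge1$ is decomposed by a Nash equilibrium and the constant continuation $p^\ell$, and $v$ is decomposed using (T3). Now apply (F2).
\end{proof}

\begin{lemma}\label{lem:impatient}
Let $\tau$ be admissible at $\alpha$. Let $w':Y'\to\R^n$, $W:=\co(w'(Y'))$ and $u:=R'_\alpha w'$, and suppose that
\begin{equation}\label{eq:gap}
\tau\cdot u>\sum_yh_W(z(y))\,.
\end{equation}
Then for every small $\delta$ there are data $(\alpha,p^0,\dots,p^r,d)$, with $r=|Y'|$ and bounded as $\delta\to0$, such that every test game for them at $\delta$ has $E_\delta(G,\pi')\not\subseteq E_\delta(G,\pi)$.
\end{lemma}

\begin{proof}
Adding a small multiple of $\alpha_1$ to $\tau_1$ preserves admissibility and \eqref{eq:gap}. So we may assume that $\lambda:=\bar\tau\ne0$. Let $p^1,\dots,p^r$ list the values of $w'$. Let $\bar w$ maximize $\lambda\cdot w$ over $W$, and let $m_i:=\alpha_i\cdot u_i$. Define
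\[
v^*:=\bar w+\delta\lambda\,,\qquad p^0:=\frac{v^*-\delta m}{1-\delta}\,,\qquad d:=\frac{\delta}{1-\delta}(m-u)\,.
\]
Then $\alpha_i\cdot d_i=0$ for all $i$. As $\delta\to0$, we have $d\to0$ and $p^0\to\bar w$. Condition \eqref{eq:test} becomes
\begin{equation}\label{eq:test1}
R_\alpha w\le_\alpha u+(v-v^*)/\delta\,.
\end{equation}
Under $\pi'$ this holds for $(v,w)=(v^*,w')$. So $v^*\in E_\delta(G,\pi')$ by Lemma \ref{lem:bound}(iii).

Suppose that $v^*\in E:=E_\delta(G,\pi)$ as well. Then $h_E(\lambda)\ge\lambda\cdot v^*>h_W(\lambda)$. By Lemma \ref{lem:bound}(ii), \eqref{eq:test1} holds for some $w:Y\to E$ and some $v$ with $\lambda\cdot v\ge\lambda\cdot v^*$. Lemma \ref{lem:dual} and Lemma \ref{lem:bound}(i) give
\[
\tau\cdot u\le\tau\cdot u+\frac{\lambda\cdot(v-v^*)}{\delta}\le\sum_yh_E(z(y))\le\sum_yh_W(z(y))+\|p^0-\bar w\|\sum_y\|z(y)\|\,,
\]
where $\|\cdot\|$ is the Euclidean norm. For small $\delta$, this contradicts \eqref{eq:gap}.
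\end{proof}

Lemmas \ref{lem:bound} and \ref{lem:impatient} use equilibrium only through (F1), (F2) and (T1)--(T3). When $\alpha$ is pure, they therefore remain true with $E^{\mathrm p}_\delta$ in place of $E_\delta$ and with pure $\beta$ throughout.

\subsection{Proof of Theorem \ref{thm:main}}

$(a)\implies(b)$: Suppose that (b) fails for some $(\alpha,\tau)$ and $h$. Both sums are continuous in $\alpha$, so we may take $\alpha$ to be fully mixed. Then $\tau$ is admissible. Write $h=h_M$ with $M$ compact and convex, and choose $w'(y')\in M$ with $z'(y')\cdot w'(y')=h(z'(y'))$. Since $W:=\co(w'(Y'))\subseteq M$,
\[
\tau\cdot R'_\alpha w'=\sum_{y'}h(z'(y'))>\sum_yh(z(y))\ge\sum_yh_W(z(y))\,.
\]
By Lemmas \ref{lem:testgame} and \ref{lem:impatient}, (a) fails.

\medskip\noindent
$(b)\implies(c)$: Given $w'$, let $W:=\co(w'(Y'))$. The function $h_W$ is sublinear, so
\[
\sum_{y'}z'(y')\cdot w'(y')\le\sum_{y'}h_W(z'(y'))\le\sum_yh_W(z(y))\,.
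\]
Lemma \ref{lem:kernel} gives the kernel.

\medskip\noindent
$(c)\implies(d)$: Fix $\alpha$ and $w'$, and let $W:=\co(w'(Y'))$. The set of all $R_\alpha w$ with $w:Y\to W$ is compact and convex. By \eqref{eq:pairing}, its support function at $\tau$ is $\sum_yh_W(z(y))$. By (c) and Lemma \ref{lem:kernel}, this is at least $\tau\cdot R'_\alpha w'$ for every $\tau$. Hence $R'_\alpha w'$ belongs to the set.

\medskip\noindent
$(d)\implies(a)$: Let $v$ be an extreme point of $E':=E_\delta(G,\pi')$. By (F1), it is decomposed under $\pi'$ by some $(\beta,w')$ with $w'(Y')\subseteq E'$. Apply (d) to $w'$ and the monitored marginals of $\beta$. The resulting $w$ takes values in $E'$, and $(\beta,w)$ decomposes $v$ under $\pi$. By (F2), $E'\subseteq E_\delta(G,\pi)$. \hfill\qedsymbol

\subsection{Proof of Proposition \ref{prop:pure}}

$(b)\implies(a)$: Let $v$ be an extreme point of $E^{\mathrm p}_\delta(G,\pi')$, decomposed as in (F1) by a pure $\alpha$ and some $w'$. By (b) and Lemmas \ref{lem:dual} and \ref{lem:kernel}, there is $w:Y\to\co(w'(Y'))$ with $R_\alpha w\le_\alpha R'_\alpha w'$. Then $(\alpha,w)$ decomposes $v$ under $\pi$, and (F2) applies.

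\medskip\noindent
$(a)\implies(b)$: Suppose that (b) fails at a pure $\alpha$ and an admissible $\tau$. By Lemma \ref{lem:kernel}, some $w'$ satisfies \eqref{eq:gap}. Take the data from Lemma \ref{lem:impatient}. It suffices to build a pure-strategy test game on $A$ for all small $\delta$.

Label $A_i=\{0,\dots,|A_i|-1\}$ so that $\alpha$ is the profile $(0,\dots,0)$. By assumption, $A_i\supseteq\{0,\dots,r\}$. Put $\bar a_i:=\min\{r,\max_{j\ne i}a_j\}$, and define
\[
g_i(a):=\begin{cases}p^0_i+d_i(a_i)&\text{if }\bar a_i=0\,,\\[2pt] p_i^{\bar a_i}-\ind\{a_i\ne\bar a_i\}&\text{if }\bar a_i>0\,.\end{cases}
\]
The profiles $(\ell,\dots,\ell)$ with $1\le\ell\le r$ give (T1). The pair $(\alpha,w)$ decomposes $v$ if and only if \eqref{eq:test} holds, which gives (T3). Also $g(\alpha)=p^0$.

It remains to check (T2) for a pure profile $a\ne\alpha$. Stage payoffs, and hence equilibrium payoffs, are bounded as $\delta\to0$. So for small $\delta$, continuation payoffs cannot offset a stage loss of $1$. Any profile used in a decomposition therefore has $a_i=\bar a_i$ whenever $\bar a_i>0$.

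Choose $i$ with $a_i>0$. Every $j\ne i$ has $\bar a_j>0$, and so $a_j>0$. Then $\bar a_i>0$ too. Thus $a_j=\bar a_j\le r$ for all $j$, and each player's action equals the largest action of her opponents. Hence $a=(\ell,\dots,\ell)$ for some $\ell\ge1$, and $g(a)=p^\ell$. \hfill\qedsymbol

\subsection{Proof of Theorem \ref{thm:patient}}

For a linear subspace $V$ and a nonzero $\lambda\in V$, let
\[
H:=\{x\in V:\lambda\cdot x\le0\}\,,\qquad C:=V^\perp+\R_+\lambda\,.
\]
Every half-flat $C$ arises in this way, and its dimension is $n-\dim V+1$. The support function $h_H$ equals $0$ on $C$ and $+\infty$ elsewhere.

\medskip\noindent
$(a)\implies(b)$: Suppose that (b) fails. Then there are $\alpha$, an admissible $\tau$, and $(V,\lambda)$ with $\dim V\ge k$, such that $z(Y)\subseteq C$ and $z'(y'_0)\notin C$ for some $y'_0$. Choose $x_0\in H$ with $z'(y'_0)\cdot x_0>0$. After subtracting a small positive multiple of $\lambda$ from $x_0$, we also have $\lambda\cdot x_0<0$. Define
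\[
x'(y'):=\ind\{y'=y'_0\}\,x_0\,,\qquad u:=R'_\alpha x'\,,\qquad m:=\pi'(y'_0\mid\alpha)\,x_0\,.
\]
Then $m_i=\alpha_i\cdot u_i$, and $\tau\cdot u=z'(y'_0)\cdot x_0>0$.

Since $\bar\tau=\sum_yz(y)\in C$, we can write $\bar\tau=\nu+s\lambda$ with $\nu\in V^\perp$ and $s\ge0$. Let $v^*:=-\theta x_0$, where $\theta>0$ is so small that $s\lambda\cdot v^*<\tau\cdot u$. Note that $\lambda\cdot v^*>0$.

Choose $p^1,\dots,p^r\in H$ with $p^1=0$ and with affine hull $V$. Let $p^0:=v^*-m\in V$ and $d:=m-u$. Let $G$ be the game from Lemma \ref{lem:testgame}. With $w=v+tx$ and $t=(1-\delta)/\delta$, condition \eqref{eq:test} becomes
\begin{equation}\label{eq:test2}
R_\alpha x\le_\alpha u+v-v^*\,.
\end{equation}

Under $\pi'$, this holds for $(v,x)=(v^*,x')$. If $t\le\theta$, the continuation payoffs $v^*+tx'(y')$ lie on the segment from $0$ to $v^*$. By Lemma \ref{lem:bound}(iii), $L(G,\pi')$ contains $v^*,p^1,\dots,p^r$. In particular, its dimension is at least $k$.

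Now fix any $\delta$, and let $E:=E_\delta(G,\pi)$. By Lemma \ref{lem:bound}(i), $E\subseteq V$. Suppose that $h_E(\lambda)>0$. By Lemma \ref{lem:bound}(ii), \eqref{eq:test2} holds for some $v\in E$ with $\lambda\cdot v=h_E(\lambda)$ and some $x=(w-v)/t$ with $w(Y)\subseteq E$. This $x$ takes values in $H$. Since $z(Y)\subseteq C$, Lemma \ref{lem:dual} gives
\[
0\ge\tau\cdot u+\bar\tau\cdot(v-v^*)=\tau\cdot u+s\lambda\cdot v-s\lambda\cdot v^*>0\,,
\]
a contradiction. So $h_E(\lambda)\le0$ for every $\delta$, and $v^*\notin L(G,\pi)$. Thus (a) fails.

\medskip\noindent
$(b)\implies(a)$: Let $X$ be the affine hull of $L(G,\pi')$, and let $V:=X-X$, so that $\dim V\ge k$. Fix any $\delta_0$ large enough that $E':=E_{\delta_0}(G,\pi')$ has affine hull $X$. Let $O\subseteq\ri(E')$ be a closed ball of positive radius in $X$. For $\varepsilon\in(0,1)$, put
\[
U:=(1-\varepsilon)E'+\varepsilon O\subseteq\ri(E')\,.
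\]

We claim that every $v\in U$ is enforced under $\pi$ by some $(\beta,x)$ with $x(Y)\subseteq V$, such that $v+tx(y)\in\ri(U)$ for all $y$ and all small $t>0$.

If $v\in\ri(U)$, take a Nash equilibrium $\beta$ of $G$ and the constant $x=v-g(\beta)$. This vector lies in $V$ because $g(\beta)\in E'$.

Otherwise, choose a nonzero $\lambda\in V$ with $\lambda\cdot v=h_U(\lambda)$, and define $H$ and $C$ from $(V,\lambda)$. Let $\bar v$ be an extreme point of $E'$ that maximizes $\lambda\cdot\bar v$. Then $\lambda\cdot\bar v>\lambda\cdot v$, because $v\in\ri(E')$. By (F1), $\bar v$ is enforced under $\pi'$ by some $(\beta,x')$ with $x'(Y')\subseteq H$. Let $\alpha$ be the monitored marginals of $\beta$. For every admissible $\tau$,
\[
\tau\cdot R'_\alpha x'=\sum_{y'}z'(y')\cdot x'(y')\le\sum_yh_H(z(y))\,.
\]
Indeed, the right-hand side is infinite unless $z(Y)\subseteq C$. In that case it is zero, and (b) gives $z'(Y')\subseteq C$, so the left-hand side is nonpositive.

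By Lemma \ref{lem:dual}, there is $\hat x:Y\to H$ with $R_\alpha\hat x\le_\alpha R'_\alpha x'$. Then $(\beta,\hat x)$ enforces $\bar v$ under $\pi$. Put $x:=\hat x+v-\bar v$. The pair $(\beta,x)$ enforces $v$, and $\lambda\cdot x(y)<0$ for all $y$.

Write $v=(1-\varepsilon)e+\varepsilon o$ with $e\in E'$ and $o\in O$. The ball $(1-\varepsilon)e+\varepsilon O$ lies in $U$ and contains $v$, so its outer normal at $v$ is $\lambda$. Hence $v+tx(y)$ lies in the relative interior of this ball for all small $t>0$. This proves the claim.

If $(\beta,x)$ enforces $v$, then $(\beta,x+v'-v)$ enforces $v'$. By the claim, for each $v\in U$ there is $t_v>0$ such that
\[
v'+t_v\big(x(y)+v'-v\big)\in U
\]
for all $y$ and all $v'\in U$ near $v$. By convexity, the same holds with any $t\in(0,t_v]$ in place of $t_v$. Cover $U$ by finitely many such neighborhoods. For $\delta$ close to $1$, every point of $U$ is then decomposed under $\pi$ with continuation payoffs in $U$. By (F2), $U\subseteq L(G,\pi)$. Letting $\varepsilon\to0$, and then $\delta_0\to1$, gives (a). \hfill\qedsymbol

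\subsection{Proof of Proposition \ref{prop:audit}}

Fix $\alpha$, and define
\[
K(y'\mid i,a_i):=n\,\pi'(y'\mid a_i,\alpha_{-i})-(n-1)\,\pi'(y'\mid\alpha)\,.
\]
Averaging the assumed inequality over $a\sim\alpha$ shows that $K\ge0$. Its entries sum to one over $y'$, so $K$ is a kernel.

Consider the profile $(a_j,\alpha_{-j})$. Conditional on auditing a player $i\ne j$, the garbled signal has distribution $\pi'(\cdot\mid\alpha)$. Therefore
\[
K\pi(\cdot\mid a_j,\alpha_{-j})=\frac1nK(\cdot\mid j,a_j)+\frac{n-1}{n}\pi'(\cdot\mid\alpha)=\pi'(\cdot\mid a_j,\alpha_{-j})\,.
\]
By linearity, $Kz=z'$ for every $\tau$. \hfill\qedsymbol

\subsection{Proof of Propositions \ref{prop:product} and \ref{prop:team}}

Two observations are common to both proofs. First, the set of kernels is compact, so it is enough to verify local garbling at fully mixed $\alpha$. Second, for such $\alpha$, every $\tau_i$ is a linear combination of $\alpha_i$ and some $\sigma_i\in\Delta(A_i)$. To obtain $\sigma_i$, normalize $\alpha_i+\varepsilon\tau_i$ for a small $\varepsilon>0$.

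\medskip\noindent
\textbf{Proposition \ref{prop:product}.} Necessity is Theorem \ref{thm:main}(b) with $h(z)=|z_i|$. For sufficiency, we use the theorem of \citet{Blackwell1953} on two-state experiments. It states that a pair of distributions $(P,Q)$ can be garbled into $(P',Q')$ if and only if $\|sP+tQ\|_1\ge\|sP'+tQ'\|_1$ for all real $s$ and $t$.

Hence some kernel $K_i$ takes $\big(\pi_i(\alpha_i),\pi_i(\sigma_i)\big)$ to $\big(\pi'_i(\alpha_i),\pi'_i(\sigma_i)\big)$. It also takes $\pi_i(\tau_i)$ to $\pi'_i(\tau_i)$. Since $z_i$ is the product of $\pi_i(\tau_i)$ and the measures $\pi_j(\alpha_j)$ for $j\ne i$, the product kernel $K=\bigotimes_jK_j$ satisfies $Kz=z'$.

\medskip\noindent
\textbf{Proposition \ref{prop:team}.} For (i), necessity is the case $\tau=\sigma$. Conversely, the $n$th distribution in the experiment is $\pi(\cdot\mid\alpha)$. Each $z_i$ is a linear combination of this distribution and $\pi(\cdot\mid\sigma_i,\alpha_{-i})$, and $z'_i$ is the same combination under $\pi'$. So the kernel that garbles the experiment takes $z$ to $z'$.

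For (ii), a garbling is a local garbling. Conversely, suppose that $\pi\succeq\pi'$. Let worker $j<n$ choose effort $1$ with probability $\theta_j\in(0,1)$, where the $\theta_j$ are distinct. Let $\tau_j$ be the point mass at effort $0$, and let $\tau_n=1$.

Identify a signed measure on total effort with its generating polynomial, and put $q_j(x):=1-\theta_j+\theta_jx$. The components of the deviation table are the signal distributions induced by
\[
Q_i:=\prod_{j<n,\ j\ne i}q_j\quad(i<n)\,,\qquad Q_n:=\prod_{j<n}q_j\,.
\]
At the root of $q_i$, the only one of these polynomials that does not vanish is $Q_i$. Since also $Q_n\ne0$, they are linearly independent, and so form a basis of the polynomials of degree at most $n-1$. By linearity, a kernel with $Kz=z'$ takes the signal distribution under $\pi$ to that under $\pi'$ at every level of total effort. Thus $\pi'$ is a garbling of $\pi$. \hfill\qedsymbol

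\end{document}
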